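\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title{Effective canonical bundle formulae and subadjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem*{notation}{Notation}

\begin{document}

\begin{abstract}
We prove a subadjunction formula with bounded denominators for arbitrary log canonical centers. The bound depends only on the codimension of the center and on the coefficients of the boundary. All log discrepancies of the resulting pair are controlled. The formula has no error term for affine varieties, log Calabi--Yau pairs and log Fano pairs, and a small explicit one for general projective pairs. We also give an effective form of Ambro's canonical bundle formula.
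\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper rests on the lemma below. It replaces a semi-ample divisor on a birational model by a boundary with a controlled denominator, although no bounded multiple of that divisor need be free. We write $a(E,X,D)$ for the \emph{log} discrepancy.

\begin{lem}[Main Lemma]\label{key}
Let $W$ be a normal variety, projective over an affine variety $S$, and let $\mu:Y\to W$ be a projective resolution. Let $L$ be an $\R$-Cartier divisor on $W$ with
$$K_Y+B_Y+M=\mu^*L,$$
where $(Y,B_Y)$ is sub log canonical and $B_W=\mu_*B_Y$ is effective. Put $a_W(E)=a(E,Y,B_Y)$. Suppose that $pM\sim g^*A$, where $p$ is a positive integer, $g:Y\to T$ is a morphism to a projective variety of dimension at most $\nu$, and $A$ is an ample Cartier divisor. Let $H$ be a free Cartier divisor on $W$ such that $H-L$ is semi-ample.

Let $b\geq2$ be an integer and let $n\geq bp(4\nu+2)$ be a multiple of $p$. Then there is an effective $\Z$-divisor $G$ on $W$ such that $D_W=B_W+\frac1nG$ has the following properties.
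\begin{itemize}
\item[(i)] $n(K_W+D_W)\sim nL+2bH$.
\item[(ii)] For every prime divisor $E$ over $W$,
$$\Bigl(1-\frac4n\Bigr)a_W(E)\leq a(E,W,D_W)\leq\Bigl(1+\frac{2b}n\Bigr)a_W(E).$$
\item[(iii)] $a(E,W,D_W)=a_W(E)$ whenever $a_W(E)<1-\frac1b$.
\end{itemize}
\end{lem}

Our main application is to subadjunction. Let $W$ be the normalization of an lc center of a log canonical pair $(X,D)$. On a dlt blow-up, take an lc center $Z$ which is minimal among those mapping onto the given center. Adjunction gives a dlt pair $(Z,D_Z)$, the \emph{source} of \cite{sources}. For a prime divisor $E$ over $W$, we put
\begin{equation}\label{aw}
a_W(E)=\min_F\frac{a(F,Z,D_Z)}{j_F},\qquad B_W=\sum_{E\subset W}(1-a_W(E))E.
\end{equation}
Here $F$ runs through the prime divisors over $Z$ with $\ord_F|_{\C(W)}=j_F\ord_E$ for some $j_F>0$. If the center is a divisor, $B_W$ is Shokurov's different.

\begin{thm}[Effective subadjunction]\label{main}
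Let $c$ be a positive integer and let $\Phi\subset[0,1]\cap\Q$ be a DCC set. There is a positive integer $N=N(c,\Phi)$ with the following property.

Let $X$ be a normal variety, projective over an affine variety, and let $D$ be an effective $\R$-divisor such that $(X,D)$ is log canonical. Let $W$ be the normalization of an lc center of codimension at most $c$. Assume that the components of $D$ containing the center have coefficients in $\Phi$. Let $H$ be a free Cartier divisor on $W$ such that $H-(K_X+D)|_W$ is semi-ample.

Then, for every integer $b\geq2$ and every positive multiple $n$ of $bN$, there is an effective $\Z$-divisor $G$ such that $D_W=B_W+\frac1nG$ satisfies
$$n(K_X+D)|_W+2bH\sim n(K_W+D_W)$$
and {\rm(ii)}, {\rm(iii)} of Lemma \ref{key}. In particular, $(W,D_W)$ is log canonical, and it is kawamata log terminal if the center is minimal.

One can take $H=0$ if $X$ is affine or if $-(K_X+D)$ is semi-ample.
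\end{thm}

The proof shows that $N(K_X+D)$ is Cartier at the generic point of the center. Hence $n(K_X+D)|_W$ is well defined up to linear equivalence. The constant $N$ does not depend on $\dim X$.

Kawamata \cite{kawamata} proved subadjunction for minimal lc centers on klt varieties, up to a small ample divisor. Fujino and Gongyo \cite[Theorems 1.2 and 7.2]{fg} removed the ample divisor and the klt assumption for projective and for affine $X$. Fujino and Hashizume \cite{fh} treated arbitrary centers, keeping a moduli b-divisor in the formula. The b-semi-ampleness theorem of Bakker, Filipazzi, Mauri and Tsimerman \cite{bfmt} gives an actual boundary on every center.

These results do not bound the denominators of the boundary. The expected way to bound them is the effective b-semi-ampleness conjecture of Prokhorov and Shokurov \cite[Conjecture 7.13.3]{ps}. It is known for special classes of fibers, such as curves, and to our knowledge it is open in general. Recently OpenAI \cite{oai1} and Hu, Liu and Shen \cite[Theorem 1.6]{hls} bounded the Cartier index of the moduli part. That gives a generalized pair, but not an effective divisor.

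Theorem \ref{main} produces the effective divisor without using the conjecture. It is a uniform version, for all lc centers, of the local theorem of \cite{fg}, and of the projective theorem when $-(K_X+D)$ is semi-ample. For an arbitrary projective pair we cannot remove the term $2bH$. Remark \ref{open} explains the obstacle.

Section \ref{sec-key} proves Lemma \ref{key}. Section \ref{sec-per} extends the Hodge rank bound of \cite{hls} to klt Calabi--Yau pairs. Section \ref{sec-cbf} gives an effective form of Ambro's formula \cite[Theorem 4.1]{ambro}. Section \ref{sec-sub} proves Theorem \ref{main}, and Section \ref{sec-app} collects consequences. We rely on two theorems from recent preprints, stated below as Theorems \ref{rank} and \ref{bsemi}.

\begin{notation}
We work over $\C$ and follow \cite{km}, apart from our use of log discrepancies. For $\R$-divisors, $D_1\sim D_2$ means that $D_1-D_2$ is the divisor of a rational function. An $\R$-divisor is \emph{semi-ample} if it is a non-negative combination of free Cartier divisors. If $F$ is $\R$-Cartier and $E$ is a prime divisor on a higher model, $\mult_EF$ is the coefficient of $E$ in the pull-back of $F$. A \emph{divisorial valuation} is a positive rational multiple of some $\ord_E$. Euler's function is denoted by $\varphi$.
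\end{notation}

\section{Main lemma}\label{sec-key}

We use the following vanishing theorem of Ambro and Fujino.

\begin{thm}[{\cite[Theorem 6.3]{fund}}]\label{van}
Let $Y$ be smooth and let $\Gamma$ be a boundary $\R$-divisor with simple normal crossing support. Let $\pi:Y\to T'$ and $T'\to S$ be projective morphisms with $S$ affine. Let $P$ be a Cartier divisor with $P-(K_Y+\Gamma)\sim_\R\pi^*A'$, where $A'$ is ample over $S$. Then $H^i(T',\pi_*\cO_Y(P))=0$ for $i>0$.
\end{thm}

Counting zeros of a Hilbert polynomial, as in Step 1 below, is the method of Koll\'ar's effective base point free theorem \cite{eff}. For smooth $W$, estimates like (ii) are familiar from approximation by multiplier ideals (cf.~\cite{del}).

\begin{proof}[Proof of Lemma \ref{key}]
We write $a=a_W$ and omit $\mu^*$. We freely replace $Y$ by a higher resolution, pulling back $M$ and $K_Y+B_Y$. In particular, we assume that $B_Y$ has simple normal crossing support. Call a Cartier divisor $F$ on $Y$ \emph{admissible} if, for every prime divisor $E$ over $W$,
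$$\mult_EF\geq-b\,a(E),\qquad\text{and}\qquad \mult_EF\geq0\ \text{ if }a(E)\leq1.$$
Put
$$t_0=1-\tfrac1b,\qquad k_\pm=\tfrac n2\pm p\bigl(\nu+\tfrac12\bigr),\qquad J=p\Z\cap[k_-,k_+].$$
The set $J$ has at least $2\nu+1$ elements and is stable under $k\mapsto n-k$. The lower bound on $n$ gives $k_-\geq t_0k_+$.

For $k\in J$ and $s\in\C(W)^*$, put $(s)_k=\dv s+kM+bH$. Let $\Lambda_k$ consist of $0$ and the functions $s$ for which $(s)_k$ is admissible. Every prime divisor on $W$ has $a(E)\leq1$. So $\Lambda_k$ is an $\cO(S)$-submodule of $H^0(W,\cO_W(k\mu_*M+bH))$, and it is finitely generated. We put
$$o_k(E)=\min\{\mult_E(s)_k\mid 0\ne s\in\Lambda_k\},$$
with $o_k=+\infty$ if $\Lambda_k=0$. The minimum is attained on any set of generators.

\smallskip
\noindent\emph{Step 1.} Let $I\subset J$ have $\nu+1$ elements and let $0\leq t\leq t_0$. Let $F$ be an admissible divisor such that $k_+M+bH-F$ is semi-ample. Assume that $\Theta=B_Y+tF$ has simple normal crossing support and coefficients at most one. We claim:
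\begin{itemize}
\item[(a)] $\Lambda_k\neq0$ for some $k\in I$;
\item[(b)] if $E_0$ has coefficient one in $\Theta$, then $o_k(E_0)\leq0$ for some $k\in I$.
\end{itemize}

Put $P=\lceil-\Theta^{<1}\rceil\geq0$. Then $\Theta+P$ is a boundary with $\lfloor\Theta+P\rfloor=\Theta^{=1}$. Since $(Y,\Theta+P)$ is lc,
$$\mult_EP\leq a(E,Y,\Theta)=a(E)-t\mult_EF\leq(1+tb)a(E)\leq b\,a(E).$$
The support of $P$ contains no lc center of $(Y,\Theta+P)$, so the first inequality is strict when $\mult_EP>0$. If $a(E)\leq1$, then $a(E,Y,\Theta)\leq1$, and hence $\mult_EP=0$. Thus $-P$ is admissible, and
$$H^0(Y,\cO_Y(P+kM+bH))\subset\Lambda_k.$$

For $k\in J$ we have
\begin{multline*}
P+kM+bH-(K_Y+\Theta+P)=(k+1-tk_+)M\\
+\bigl[t(k_+M+bH-F)+(H-L)+(b-1-tb)H\bigr].
\end{multline*}
Here $k+1-tk_+>0$. The divisor in brackets is semi-ample, so Bertini's theorem lets us absorb it into the boundary. Let $\pi:Y\to T\times S$ be the natural morphism, and put
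$$\mathcal G=\pi_*\cO_Y(P+bH).$$
In case (a), put $\mathcal G'=0$. In case (b), put $\mathcal G'=\pi_*\cO_Y(P-E_0+bH)$, and note that $\Theta+P-E_0$ is also a boundary. By Theorem \ref{van}, the sheaves $\mathcal G(\frac kpA)$ and $\mathcal G'(\frac kpA)$ have no higher cohomology for $k\in J$. Therefore, for $\mathcal Q=\mathcal G/\mathcal G'$, the sheaf $\mathcal Q(\frac kpA)$ has no higher cohomology, and its sections lift to $\mathcal G(\frac kpA)$.

We have $\mathcal Q\neq0$, because $H$ is free, $P\geq0$, and, in case (b), $E_0\not\subset\Supp P$. Localize at a generic point of the image of $\Supp\mathcal Q$ in $S$. The cohomology groups of $\mathcal Q(lA)$ then have finite length. Their Euler characteristic is a nonzero polynomial in $l$ of degree at most $\nu$, so it is nonzero at $l=k/p$ for some $k\in I$. We get a nonzero section of $\cO_Y(P+kM+bH)$, which in case (b) does not vanish along $E_0$. This proves the claim.

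\smallskip
\noindent\emph{Step 2.} We show that, for each $E$,
\begin{equation}\label{few}
o_k(E)\leq a(E)/t_0\quad\text{for all but at most $\nu$ elements $k\in J$.}
\end{equation}
Let $I\subset J$ have $\nu+1$ elements. By (a) with $F=0$, the modules $\Lambda_k$ with $k\in I$ are not all zero. Let $s_i\in\Lambda_{k_i}$ be a finite list of nonzero generators of these modules. After blowing up, we may assume that
$$\sum_i\cO_Y(-(s_i)_{k_i})=\cO_Y(-F)$$
for a divisor $F$, and that $\Supp B_Y\cup\Supp F$ is simple normal crossing. Then $\mult_EF=\min_{k\in I}o_k(E)$ for every $E$, so $F$ is admissible. The effective divisors $(s_i)_{k_i}-F$ have no common point, and
$$k_+M+bH-F\sim(k_+-k_i)M+\bigl((s_i)_{k_i}-F\bigr).$$
Hence $k_+M+bH-F$ is semi-ample.

Suppose that $(Y,B_Y+t_0F)$ is not sub lc. Let $t\in[0,t_0)$ be maximal such that $(Y,B_Y+tF)$ is sub lc. Some $E_0$ with $\mult_{E_0}F>0$ has coefficient one in $B_Y+tF$. This contradicts (b). Thus $\min_{k\in I}o_k(E)\leq a(E)/t_0$ for every $E$. Since $I$ was arbitrary, \eqref{few} follows.

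\smallskip
\noindent\emph{Step 3.} Let $u_1,\dots,u_l$ be the products of a generator of $\Lambda_k$ and a generator of $\Lambda_{n-k}$, for all $k\in J$. After blowing up, they generate $\cO_Y(nM+2bH-F)$, where now
$$\mult_EF=\min_{k\in J}\bigl(o_k(E)+o_{n-k}(E)\bigr)$$
for every $E$. We may assume that $\Supp B_Y\cup\Supp F$ is simple normal crossing.

Since $J$ has more than $2\nu$ elements, for each $E$ the inequality in \eqref{few} holds for both $k$ and $n-k$ for some $k\in J$. As $t_0\geq\frac12$, we obtain
$$-2b\,a(E)\leq\mult_EF\leq4a(E).$$
If $a(E)\leq1$, then $\mult_EF\geq0$. If $a(E)<t_0$, then for the above $k$ the integers $o_k(E)$ and $o_{n-k}(E)$ lie in $[0,1)$, so $\mult_EF=0$.

Let $u$ be a general $\C$-linear combination of the $u_i$, and write
$$\dv u+nM+2bH=F+G'.$$
By Bertini's theorem, $(Y,B_Y+\frac14(F+G'))$ and $(Y,B_Y+G')$ are sub lc. The first fact gives $\mult_E(F+G')\leq4a(E)$. The second gives $\mult_EG'=0$ when $a(E)<1$.

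Put $G=\mu_*(F+G')\geq0$. Then $n(K_W+D_W)=nL+2bH+\dv u$, which is (i). Pulling this equality back to $Y$, we get
$$a(E,W,D_W)=a(E)-\tfrac1n\mult_E(F+G').$$
This gives (ii) and (iii).
\end{proof}

\section{Periods of klt Calabi--Yau pairs}\label{sec-per}

The next theorem is due to Hu, Liu and Shen. It builds on the rank bound of OpenAI \cite{oai2}.

\begin{thm}[{\cite[Theorem 1.1 (i)]{hls}}]\label{rank}
For every $d>0$ there is an integer $\beta_d$ with the following property. Let $Y$ be a projective canonical $d$-fold with $K_Y\sim0$, and let $Y'$ be a projective resolution. Then the smallest rational Hodge substructure of $H^d(Y',\Q)$ whose complexification contains $H^{d,0}(Y')$ has dimension at most $\beta_d$.
\end{thm}

We take $\beta_d$ non-decreasing in $d$. For a rational $r$-canonical form $\sigma\neq0$ and a divisorial valuation $v=j\ord_E$, put
$$\lambda_\sigma(v)=j\bigl(1+\tfrac1r\ord_E\sigma\bigr).$$
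By the ramification formula, $\lambda_\sigma(v)$ is unchanged when we pull back $\sigma$ and extend $v$ to a finite extension of the function field.

Let $F$ be a normal projective variety, and let $\sigma$ be a rational $r$-canonical form such that $\Delta=-\frac1r\dv\sigma$ is effective and $(F,\Delta)$ is klt. Take a smooth projective generically finite cover $F'$ on which $\sigma$ has an $r$-th root $\omega$. Since $\lambda_\sigma>0$, the form $\omega$ is holomorphic. Let
$$\Per(\sigma)\subset\C$$
be the $\Q(e^{2\pi i/r})$-span of the periods $\int_\gamma\omega$, $\gamma\in H_{\dim F}(F',\Q)$. It is nonzero. A surjective morphism of smooth projective varieties is surjective on rational homology. So $\Per(\sigma)$ depends only on the birational class of $(F,\sigma)$.

\begin{lem}\label{per}
If $r\geq3$ and $\dim F\leq e$, then
$$\dim_\Q\Per(\sigma)\leq\rho(e,r):=\varphi(r)\beta_{e+r-2}.$$
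\end{lem}

\begin{proof}
We use a twist construction of Borcea--Voisin type. After a small modification, we may assume that $F$ is $\Q$-factorial. Note that $\sigma^{-1}$ is a section of $\cO_F(-rK_F)$. Let $Y$ be the normalization of the hypersurface
$$\sigma^{-1}x_0^r+x_1^r+\dots+x_{r-1}^r=0$$
in $\operatorname{Proj}_F\bigl(\bigoplus_{i\geq0}\cO_F(-iK_F)x_0^i\bigr)[x_1,\dots,x_{r-1}]$.

Where $K_F$ has a local generator $\vartheta$, write $\sigma=u^{-1}\vartheta^r$. There the hypersurface is the family $uy_0^r+x_1^r+\dots+x_{r-1}^r=0$ in $\mathbb P^{r-1}$. Elsewhere it is a finite quotient of such a family over a local index one cover. So all fibers have dimension $r-2$, the variety $Y$ is irreducible, and the preimage of $\operatorname{Sing}F$ has codimension at least two.

Over the smooth locus of $F$, the hypersurface is regular in codimension one. Let $\Omega$ be the product of $\vartheta$ with the standard residue form on the fibers. It is independent of $\vartheta$, and it generates the dualizing sheaf there. Thus $\dv\Omega=0$ on $Y$.

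Let $R\subset\mathbb P^{r-1}$ be the Fermat hypersurface of degree $r$, with residue form $\omega_R$. The substitution $z_0=u^{1/r}y_0$ defines a dominant generically finite map $F'\times R\dashrightarrow Y$. It pulls $\Omega$ back to the holomorphic form $\omega\wedge\omega_R$. Hence $\lambda_\Omega>0$, so $Y$ is canonical and $K_Y\sim0$.

By Theorem \ref{rank}, the periods of $\Omega$ span a $\Q$-vector space of dimension at most $\beta_{e+r-2}$. This space contains the product of each period of $\omega$ with a fixed nonzero period of $\omega_R$. The lemma follows.
\end{proof}

\section{An effective form of Ambro's formula}\label{sec-cbf}

To treat lc centers, we must allow disconnected fibers.

\begin{say}[Setting]\label{setting}
Let $W$ be a normal variety, projective over an affine variety. Let $f:Z\to W$ be a projective surjective morphism from a normal variety, with $\dim Z-\dim W\leq e$ and Stein factorization $Z\to V\to W$. Let $(Z,D_Z)$ be an lc pair which is klt over the generic point of $W$. Let $\sigma$ be a rational $r$-canonical form on $Z$, where $r\geq3$, and let $L$ be an $\R$-Cartier divisor on $W$. We assume:
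\begin{itemize}
\item[(A)] $\frac1r\dv\sigma+D_Z=f^*L$.
\item[(B)] $V\to W$ is Galois, and every element of its Galois group is induced by a birational self-map of $Z$ which preserves $\sigma$.
\end{itemize}
If $f$ has connected fibers, these conditions amount to $r(K_Z+D_Z)\sim rf^*L$. We define $a_W$ and $B_W$ by \eqref{aw}, and we put
$$\rho=\rho(e,r),\qquad p=\operatorname{lcm}\{k\mid\varphi(k)\leq\rho\}.$$
Note that $r$ divides $p$.
\end{say}

\begin{thm}[Effective canonical bundle formula]\label{cbf}
In {\rm\ref{setting}}, let $H$ be a free Cartier divisor on $W$ such that $H-L$ is semi-ample. Let $b\geq2$ be an integer and let $n\geq4b\rho p$ be a multiple of $p$. Then there is an effective $\Z$-divisor $G$ such that $D_W=B_W+\frac1nG$ satisfies {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Lemma \ref{key}.
\end{thm}

We need the following case of the b-semi-ampleness theorem.

\begin{thm}[{\cite[Theorem 1.5]{bfmt}}]\label{bsemi}
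Let $\overline Z\to\overline V$ be a surjective morphism of normal projective varieties with connected fibers. Let $\Delta$ be a $\Q$-divisor with $K_{\overline Z}+\Delta\sim_\Q0$. Assume that, over the generic point of $\overline V$, $\Delta$ is effective and the pair is klt. Then the moduli b-divisor descends to a semi-ample $\Q$-divisor on some birational model of $\overline V$.
\end{thm}

Fix a nonzero rational top form $\theta$ on $W$, and use it to define the canonical divisor of every model. For a divisorial valuation $v$ of $\C(W)$ or $\C(V)$, put
$$t(v)=\inf_u\lambda_\sigma(u),\qquad m(v)=t(v)-\lambda_\theta(v),$$
where $u$ runs through the divisorial valuations of $\C(Z)$ extending $v$. Thus $t(\ord_E)$ is the lc threshold, over the generic point of $E$, of the pull-back of $E$ with respect to $-\frac1r\dv\sigma$. In particular, the infimum is attained. By (B), $t$ is Galois invariant on valuations of $\C(V)$. So $t$ and $m$ are compatible with restriction from $\C(V)$ to $\C(W)$.

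\begin{lem}\label{semi}
There are a smooth projective model $\overline Y$ of $\C(W)$ and a semi-ample $\Q$-divisor $M$ on $\overline Y$ such that $m(v)=v(M)$ for every $v$.
\end{lem}

\begin{proof}
Compactify $Z\to V$ and put $\Delta=-\frac1r\dv\sigma$. The moduli b-divisor has coefficient $m(\ord_E)$ along $E$. By Theorem \ref{bsemi}, there are $l>0$ and finitely many $\phi_i\in\C(V)^*$ with $l\,m(v)=-\min_iv(\phi_i)$ for all $v$.

Let $c_\alpha\in\C(W)$ be the coefficients of the polynomial $\prod_\gamma\bigl(\sum_i\gamma(\phi_i)x_i\bigr)$, where $\gamma$ runs through the Galois group. By Gauss's lemma,
$$l\deg(V/W)\,m(v)=-\min_\alpha v(c_\alpha).$$
It suffices to resolve the fractional ideal generated by the $c_\alpha$ on a projective model of $\C(W)$.
\end{proof}

\begin{prop}\label{descent}
Let $g:\overline Y\to T$ be the contraction defined by $M$. Then $\dim T<\rho$, and $pM\sim g^*A$ for an ample Cartier divisor $A$ on $T$.
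\end{prop}

Bounding denominators by eigenvalues of rational matrices goes back to Fujino and Mori \cite{fm}. For connected fibers, the Cartier index on $\overline Y$ and the case $\dim T=0$ are treated in \cite[Theorem 1.6]{hls}. Periods serve as local sections of the Hodge bundle also in \cite{bfmt}. Step 2 below is the standard description of the moduli part (cf.~\cite{ambro}), and we recall its proof.

\begin{proof}
\emph{Step 1.} Take a large finite extension of $\C(V)$, form its compositum with $\C(Z)$, and adjoin an $r$-th root $\Omega$ of $\sigma$. By weak semistable reduction \cite[Theorem 0.3]{ak}, we may assume that these fields are the function fields of projective varieties
$$\wt Z\overset h\longrightarrow\wt Y\overset\tau\longrightarrow\overline Y.$$
Here $\tau$ is generically finite, and $\wt Y$ is smooth with a simple normal crossing boundary $\Sigma$. The morphism $h$ is flat and toroidal with reduced connected fibers, say of dimension $d$. The variety $\wt Z$ has rational Gorenstein singularities.

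These properties persist when we enlarge $\Sigma$ or alter $\wt Y$, as long as the base stays log smooth \cite[Section 6]{ak}. So we may assume that a resolution $\widehat Z$ of $\wt Z$ is smooth over $\wt Y\setminus\Sigma$, with unipotent local monodromies. By \cite[Theorems 2.6 and 3.1]{hdi} and duality,
\begin{equation}\label{split}
Rh_*\cO_{\wt Z}\simeq\bigoplus_iR^ih_*\cO_{\wt Z}[-i],
\end{equation}
and every $R^ih_*\cO_{\wt Z}$ is locally free. Moreover, $\mathcal E=h_*\omega_{\wt Z/\wt Y}$ is dual to $R^dh_*\cO_{\wt Z}$, and it is the canonical extension of the bundle of holomorphic $d$-forms on the fibers.

\smallskip
\noindent\emph{Step 2.} The relative form $\omega=\Omega/\theta$ is a rational section of $\mathcal E$. We show that it spans a direct summand $\mathcal L$ of rank one, and that its divisor as a section of $\mathcal L$ is $\tau^*M$.

The cyclic Galois group of $\C(\wt Z)$ over $\C(Z)\C(\wt Y)$ acts on $\mathcal E$. Let $\mathcal L$ be the eigensheaf containing $\omega$. A rational section of $\mathcal L$ has the form $\phi\omega$, where $\phi$ is a rational function on the generic fiber $(F,D_F)$ of the base change of $Z\to V$. Since $\phi\omega$ is holomorphic,
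$$\ord_Q\phi+1-\mult_QD_F>0$$
for every prime divisor $Q\subset F$. As $D_F\geq0$, the function $\phi$ has no poles on $F$. Thus $\mathcal L$ has rank one.

Now let $Q\subset\wt Y$ be a prime divisor, and let $j$ be the order along $Q$ of $\omega$ as a section of $\mathcal L$. Over the generic point of $Q$, the divisor $h^*Q$ is reduced, $(\wt Z,h^*Q)$ is lc, and
$$\dv\Omega=(j+\ord_Q\theta)h^*Q+R,$$
where $R\geq0$ misses some component of $h^*Q$. So the infimum of $\lambda_\Omega$ over the divisorial extensions of $\ord_Q$ is $j+1+\ord_Q\theta$.

Put $v=\ord_Q|_{\C(V)}$. The fields $\C(Z)$ and $\C(\wt Y)$ are linearly disjoint over $\C(V)$. Hence $\ord_Q$ and any extension of $v$ to $\C(Z)$ have a common extension to $\C(\wt Z)$. The above infimum therefore equals $t(v)$, and $j=m(v)=\mult_Q\tau^*M$.

\smallskip
\noindent\emph{Step 3.} Let $Y^0\subset\overline Y$ be a sufficiently small dense Zariski open set. For a ball $O\subset Y^0$ and a section $s:O\to\wt Y$ of $\tau$, consider the holomorphic functions
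$$w\longmapsto\int_\gamma\omega_{s(w)},$$
where $\gamma$ is a flat family of rational $d$-cycles on the fibers of $\widehat Z$. Let $\mathcal P_s$ be their $\Q(e^{2\pi i/r})$-span.

The space $\sum_s\mathcal P_s$ is countable, so evaluation at a very general $w\in O$ is injective on it. This evaluation maps $\mathcal P_s$ onto $\Per(\sigma_y)$, where $y\in V$ is the image of $s(w)$ and $\sigma_y$ is the restriction of $\sigma/\theta^r$ to the fiber over $y$. By (B), $\Per(\sigma_y)$ depends only on $w$. So $\mathcal P_s$ is independent of $s$. These spaces form a $\Q$-local system $\mathcal P$ of holomorphic functions on $Y^0$. By Lemma \ref{per}, its rank is at most $\rho$.

\smallskip
\noindent\emph{Step 4.} We prove that $\dim T<\rho$. By Step 3, the cohomology class of $\omega$ moves locally in a flat subspace of dimension at most $\rho$. The Hodge metric on $\mathcal L$ comes from a flat Hermitian form. So its curvature form is locally pulled back from an open subset of $\mathbb P^{\rho-1}$, and has rank less than $\rho$.

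We may assume that $\dim T>0$. Let $C\subset\wt Y$ be a general complete intersection of dimension $\dim T$. Then $\mathcal L|_C$ is big. Let $\mathcal A$ be an ample line bundle on $C$ with a positively curved metric. For large $l$, there is a nonzero section of $\mathcal L^l|_C\otimes\mathcal A^{-1}$ vanishing on $C\setminus\tau^{-1}(Y^0)$.

Hodge norms of local sections of the canonical extension grow at most like powers of logarithms \cite{cks}. So the norm of our section tends to zero at the boundary, and it attains a positive maximum in $C\cap\tau^{-1}(Y^0)$. At that point the curvature of $\mathcal L^l|_C$ is at least that of $\mathcal A$, and hence has rank $\dim T$.

\smallskip
\noindent\emph{Step 5.} Fix $x\in T$. We show that $pM$ is principal on an analytic neighborhood of $g^{-1}(x)$. Choose $l>0$ and $\phi\in\C(W)^*$ such that $lM+\dv\phi=0$ near $g^{-1}(x)$. In Step 1 we may arrange that $\psi=\phi^{1/l}$ lies in $\C(\wt Y)$, and that the reduced fiber $\Xi=(g\tau)^{-1}(x)$ is either $\wt Y$ or a union of components of $\Sigma$. We shrink $Y^0$ so that $\phi$ is a unit on it.

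By Step 2, $\psi\omega$ generates the direct summand $\mathcal L$ near $\Xi$. So there is $\ell\in H^0(\Xi,\mathcal E^\vee|_\Xi)$ with $\ell(\psi\omega)=1$. The scheme $Z_\Xi=h^{-1}(\Xi)$ is either $\wt Z$ or the reduced boundary of the lc pair $(\wt Z,h^*\Xi)$. Hence it is Du Bois \cite[Theorem 1.4]{kk}. Consider
$$H^d(Z_\Xi,\C)\longrightarrow H^d(Z_\Xi,\cO_{Z_\Xi})\longrightarrow H^0(\Xi,\mathcal E^\vee|_\Xi).$$
The first map is surjective by the Du Bois property. The second is surjective by \eqref{split} and base change, since $h$ is flat. Lift $\ell$ to $\alpha\in H^d(Z_\Xi,\C)$.

The class $\alpha$ extends to the preimage in $\wt Z$ of a small connected analytic neighborhood $U$ of $x$. Pairing its image in $R^dh_*\cO$ with $\psi\omega$, we get a holomorphic function $u$ on $(g\tau)^{-1}(U)$ with $u|_\Xi=1$. After shrinking $U$, we have $\operatorname{Re}u>0$. Therefore
$$u_0(w)=\sum_{\tau(y)=w}u(y)$$
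is a nowhere vanishing holomorphic function on $U^0=g^{-1}(U)\cap Y^0$.

The restrictions of $\alpha$ to the smooth fibers of $\widehat Z$ form a flat family. By Poincar\'e duality, $u/\psi$ is locally a complex linear combination of periods of $\omega$. So every local branch of $\phi^{-1/l}u_0$ lies in the complex span of $\mathcal P$, which is a quotient of $\mathcal P\otimes_\Q\C$.

Suppose that continuation along a loop in $U^0$ multiplies $\phi^{-1/l}$ by a root of unity $\zeta$. Then $\zeta$ is an eigenvalue of the monodromy of $\mathcal P$, which is a rational matrix of size at most $\rho$. Hence $\zeta^p=1$. Thus $\phi^p$ has a single-valued $l$-th root on $U^0$. This root extends meromorphically to $g^{-1}(U)$, with divisor $-pM$.

It follows that $pM$ is integral and that $\cO(pM)$ is analytically trivial near every fiber of $g$. Since $g_*\cO_{\overline Y}=\cO_T$, GAGA shows that $g_*\cO(pM)$ is a line bundle $\cO_T(A)$ with $g^*A\sim pM$. It is ample by the definition of $g$.
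\end{proof}

\begin{proof}[Proof of Theorem \ref{cbf}]
Choose $\overline Y$ in Lemma \ref{semi} so that it dominates a projective compactification of $W$. Let $\mu:Y\to W$ be its restriction over $W$.

By (A), the log discrepancy of $(Z,D_Z)$ at a valuation $u$ is $\lambda_\sigma(u)-u(f^*L)$. Hence
$$a_W(E)=t(\ord_E)-\mult_EL=1+\ord_E\theta+\mult_EM-\mult_EL.$$
This says that $a_W(E)=a(E,Y,B_Y)$ for $B_Y=\mu^*L-K_Y-M$. Since $(Z,D_Z)$ is lc, $a_W\geq0$. Every prime divisor $E\subset W$ is dominated by a prime divisor of $Z$, so $a_W(E)\leq1$ because $D_Z\geq0$. Thus $(Y,B_Y)$ is sub lc and $\mu_*B_Y=B_W\geq0$. By Proposition \ref{descent}, Lemma \ref{key} applies with $\nu=\rho-1$.
\end{proof}

\section{Subadjunction for log canonical centers}\label{sec-sub}

Let $(X,D)$ and $W$ be as in Theorem \ref{main}, and let $\eta$ be the generic point of the center. Take a dlt blow-up \cite[Theorem 10.4]{fund} and a source $f:(Z,D_Z)\to W$, with Stein factorization $Z\to V\to W$. The pair $(Z,D_Z)$ is klt over the generic point of $W$, and $\dim Z-\dim W\leq c-1$.

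Let $r\geq4$ be an even integer such that $r(K_X+D)$ is Cartier at $\eta$. Choose a rational $r$-canonical form $\sigma_X$ such that the $\R$-Cartier divisor $\frac1r\dv\sigma_X+D$ vanishes near $\eta$. Let $L$ be the pull-back of this divisor to $W$. When $r$ divides $n$, the divisor $nL$ represents $n(K_X+D)|_W$. Let $\sigma$ be the iterated Poincar\'e residue of $\sigma_X$ along $Z$.

We apply two results of Koll\'ar over a neighborhood of $\eta$, where $D$ is a $\Q$-divisor.
\begin{itemize}
\item[(K1)] The cover $V\to W$ is Galois \cite[Theorem 1 (5)]{sources}.
\item[(K2)] Any two sources of the center on the same dlt blow-up are related by a birational map over $X$ which identifies the residues of $\sigma_X$ \cite[Theorem 10 and Proposition 14]{sources}. This uses that $r$ is even.
\end{itemize}

\begin{lem}\label{galois}
The data $(Z,D_Z)$, $f$, $\sigma$ and $L$ satisfy {\rm(A)} and {\rm(B)} of {\rm\ref{setting}}.
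\end{lem}

\begin{proof}
Condition (A) holds by the definition of the different $D_Z$.

For (B), choose an \'etale morphism $X_1\to X$ and a point $\eta_1$ over $\eta$ with residue field $\C(V)$. Pull the dlt blow-up back to $X_1$. By (K1), the fiber of $Z\times_XX_1$ over $\eta_1$ is a disjoint union of copies $Z_\gamma$ of the generic fiber of $f$, indexed by the Galois group. The structure map $Z_\gamma\to\eta_1$ is the original map to $\operatorname{Spec}\C(V)$ composed with $\gamma$.

The closures of the $Z_\gamma$ are sources of the lc center $\overline{\{\eta_1\}}$, and the residue on each is the pull-back of $\sigma$. By (K2), there is a birational map $Z_\gamma\dashrightarrow Z_1$ over $\eta_1$ identifying these residues. It defines a birational self-map of $Z$ which preserves $\sigma$ and induces $\gamma$.
\end{proof}

It remains to bound $r$. Reducing a local index to an action on pluricanonical forms is a known method (cf.~\cite{index}).

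\begin{lem}\label{local-index}
We can choose $r$ depending only on $c$ and $\Phi$.
\end{lem}

\begin{proof}
Cut by general hyperplanes until the center has dimension zero. By \cite[Theorem 1.4]{hmx}, the coefficients of the components of $D$ through $\eta$ lie in a finite set depending only on $c$ and $\Phi$. So there is an even integer $q=q(c,\Phi)\geq4$ such that $qD$ is integral near $\eta$. Let $l$ be the Cartier index of $q(K_X+D)$ at $\eta$.

Shrink $X$ around $\eta$, and take the index one cover $X^\sharp\to X$ of the Weil divisor $q(K_X+D)$. It is cyclic of degree $l$ and \'etale in codimension one. It has a single point over $\eta$, with the same residue field. The closure of this point is an lc center of the pulled back lc pair $(X^\sharp,D^\sharp)$. The sheaf $\cO(q(K_{X^\sharp}+D^\sharp))$ is generated by a $q$-canonical form, which a generator $\gamma$ of the covering group multiplies by a primitive $l$-th root of unity $\zeta$.

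Take a dlt blow-up of $(X^\sharp,D^\sharp)$ on which $\gamma$ acts. It is obtained in the usual way from an equivariant log resolution and the equivariant minimal model program (cf.~\cite{prok}). If $Z^\sharp$ is a source, then so is $\gamma(Z^\sharp)$. By (K2), $Z^\sharp$ has a birational self-map over the center which multiplies the residue by $\zeta$. After composing with a map given by Lemma \ref{galois}, we may assume that it acts trivially on the Stein factorization.

Let $\sigma_y$ be the induced $q$-canonical form on a general connected fiber. Birational invariance gives
$$\Per(\sigma_y)=\Per(\zeta\sigma_y)=\zeta^{1/q}\Per(\sigma_y).$$
So $\Per(\sigma_y)$ is a nonzero $\Q(\zeta)$-vector space. By Lemma \ref{per}, $\varphi(l)\leq\rho(c-1,q)$. We take $r=q\cdot\operatorname{lcm}\{k\mid\varphi(k)\leq\rho(c-1,q)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $r$ as in Lemma \ref{local-index}. Define $\rho$ and $p$ as in \ref{setting} with $e=c-1$, and put $N=4\rho p$. By Lemma \ref{galois} and Theorem \ref{cbf}, we obtain $G$ with properties (i), (ii) and (iii). Since $n>4$, (ii) shows that $(W,D_W)$ is lc, and that its lc places are exactly the divisors with $a_W(E)=0$.

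If such a divisor exists, then $(Z,D_Z)$ has an lc center which does not dominate $W$. This is also an lc center of the dlt blow-up. Its image is an lc center of $(X,D)$ strictly contained in the given one. So $(W,D_W)$ is klt when the center is minimal.

Finally, every $\R$-Cartier divisor on an affine variety is semi-ample. Thus $H=0$ is allowed in both of the stated cases.
\end{proof}

\section{Affine, log Fano and log Calabi--Yau pairs}\label{sec-app}

In this section, $(X,D)$ is an lc pair such that either $X$ is affine, or $X$ is projective and $-(K_X+D)$ is semi-ample. We denote by $W$ the normalization of an lc center of codimension at most $c$. The first corollary extends the DCC property of Shokurov's different to every codimension.

\begin{cor}\label{dcc}
Let $\Phi\subset[0,1]\cap\Q$ be a DCC set containing the coefficients of $D$. There are an integer $n>0$ and a DCC set $\Psi$, depending only on $c$ and $\Phi$, such that
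$$n(K_X+D)|_W\sim n(K_W+D_W)$$
for an lc pair $(W,D_W)$ with coefficients in $\Psi$. This pair is klt if the center is minimal.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $H=0$, $b=2$ and $n=2N$. By divisorial adjunction, the coefficients of $D_Z$ lie in a DCC set depending only on $\Phi$.

For a prime divisor $E\subset W$, the number $a_W(E)$ is the lc threshold of the integral divisor $f^*E$ with respect to $(Z,D_Z)$, over the generic point of $E$. Cutting $W$ by general hyperplanes, we can compute it in dimension at most $c$. By the ACC for lc thresholds \cite[Theorem 1.1]{hmx}, the coefficients of $B_W$ lie in a DCC set $\Psi_0$ depending only on $c$ and $\Phi$. Take $\Psi=(\Psi_0+\frac1n\Z_{\geq0})\cap[0,1]$, where we include $0$ in $\Psi_0$.
\end{proof}

\begin{cor}
Assume that $q(K_X+D)$ is Cartier for a positive integer $q$. There are an integer $n=n(c,q)$ and an lc pair $(W,D_W)$ such that $n(K_W+D_W)$ is Cartier and
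$$\cO_X(n(K_X+D))|_W\simeq\cO_W(n(K_W+D_W)).$$
If the center is minimal, every log discrepancy of $(W,D_W)$ is at least $1/n$. If $q(K_X+D)\sim0$, then $n(K_W+D_W)\sim0$. If $-(K_X+D)$ is ample, then so is $-(K_W+D_W)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $\Phi=\frac1q\Z\cap[0,1]$, $H=0$, $b=2$ and $n=2qN$. Since $n(K_W+D_W)$ is Cartier, the log discrepancies of $(W,D_W)$ lie in $\frac1n\Z$. They are positive if the center is minimal. The other assertions follow from the displayed isomorphism.
\end{proof}

\begin{rem}
The order $1/n$ in the lower bound of (ii) is optimal whenever $G\neq0$. Indeed, a component $E$ of $G$ has $a_W(E)\leq1$, so
$$a(E,W,D_W)\leq a_W(E)-\tfrac1n\leq\bigl(1-\tfrac1n\bigr)a_W(E).$$
\end{rem}

\begin{rem}\label{open}
One would like to take $H=0$ in Theorems \ref{main} and \ref{cbf} for every projective $W$, with a uniform $n$. We have not proved this.

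To see what it involves, let $f$ in \ref{setting} have connected fibers, let $W$ be a projective curve, and let $w\in W$. By adding a multiple of $f^*w$ to $D_Z$, we can make the coefficient of $w$ in $B_W$ equal to one, without changing $r$ or $M$. A formula with $H=0$ would give $G\in|nM|$ such that $(W,B_W+\frac1nG)$ is lc, and so $w\notin\Supp G$. Thus $|nM|$ would be free. This is the conjecture of Prokhorov and Shokurov for such fibrations over curves.
\end{rem}

\end{document}
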